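\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\numberwithin{equation}{section}
\newcommand{\dem}{\noindent{\sc Proof: }}
\newcommand{\findem}{\hfill$\Box$\par\medskip}
\newcommand{\rqe}{\medskip\noindent{\sc Remark: }}
\newcommand{\ov}{\overline}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\KK}{\mathbf K}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}

\title{Rigid Chern classes and a Gysin sequence for singular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
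\tableofcontents

\section*{Introduction}

Berthelot's rigid cohomology \cite{Be} is defined for every variety $X$ in characteristic $p$, whether or not it is smooth or proper. Petrequin \cite{Pe} equipped it with Chern classes. He extends an invertible sheaf $L$ to a compactification $j:X\hookrightarrow\ov X$ depending on $L$, and his main theorem says that $j^*c_1(\ov L)$ is independent of the extension $\ov L$. In other words, a sheaf which is trivial on $X$ has its class in the kernel of $j^*$. We prove a converse in every degree, by describing the whole kernel of $j^*$. We also show that, with rational coefficients, one compactification serves for all vector bundles at once.

Later work has enlarged the source and refined the target of these classes: see Besser \cite{Bes}, D\'eglise--Mazzari \cite{DM}, Ertl \cite{Er} and, assuming resolution of singularities, Ertl--Shiho--Sprang \cite{ESS}. Our model is instead Deligne's description of the kernel and image of $j^*$ when $\ov X$ is \emph{smooth} \cite[3.2.17, 8.2.8]{De}. For singular $X$, the closest results we know are those of Kerz--Strunk \cite{KS}, Kerz \cite[Prop.~7]{Ke} and Dahlhausen \cite{Da}, by which each negative $K$-theory class supported at infinity is killed by some blow-up. We use no resolution of singularities.

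The article is arranged as follows.

The first chapter recalls what we need about motives, their weights and their rigid realization.

\vspace{.3cm}

In the second chapter we study the motive of $\ov X$ with supports at infinity. In the limit over all compactifications it behaves as if $\ov X$ were smooth with a normal crossings boundary, however singular $X$ may be (Theorem \ref{factor}).

\vspace{.3cm}

The third chapter contains the main theorem (Theorem \ref{main}). Let $X$ be any variety of dimension $d$ over a perfect field. Each compactification $\ov X$ is dominated by another one, $\ov X'$, which carries a Gysin map
$$G:H^{n-2}_{rig}(P)\longrightarrow H^n_{rig}(\ov X').$$
Here $P$ is smooth and projective of dimension $d-1$, and $G$ is given by the Chern character of a perfect complex supported at infinity. A class on $\ov X$ vanishes on $X$ if and only if its pull-back lies in the image of $G$. Moreover, every element of the rational Grothendieck group of $X$ extends to $\ov X'$. Over a finite field, so does every class of degree $n$ and weights at most $n$.

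\vspace{.3cm}

In the fourth chapter we ask when a Chern class is zero. For $c_1$ the answer is complete over any field (Theorem \ref{first}): $c_1(L)=0$ if and only if a power of $L$ has a numerically trivial extension, if and only if the $\ell$-adic class of $L$ is zero. The first Chern classes form a finitely generated group. For $n=d-1$ and $n=d$, and hence for every $n$ on a threefold, we also show that the vanishing of $\ch_n$ yields a numerically trivial extension. We do not prove the numerical criterion in all degrees. We show that it is equivalent to the standard conjecture that homological and numerical equivalence agree on smooth projective varieties (Theorem \ref{other}).

\section{Preliminaries and notation}

Let $k$ be a field of characteristic $p>0$, and $K$ a complete discretely valued field of characteristic $0$ with residue field $k$. A variety is a separated $k$-scheme of finite type, possibly reducible or non-reduced. We write $H^*(X)$ for $H^*_{rig}(X/K)$. Until the fourth chapter, $k$ is perfect.

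\subsection{Compactifications}

A \emph{compactification} of $X$ is an open immersion into a proper variety $\ov X$ such that the boundary $\ov X-X$ is the support of an effective Cartier divisor. A blow-up of $\ov X$ is \emph{admissible} if its centre misses $X$; it is again a compactification. Compactifications form a cofiltered system, in which the admissible blow-ups of a given one are cofinal \cite[5.7.12]{RG}.

By \emph{flattening} we mean \cite[5.2.2]{RG}: a coherent sheaf on a scheme of finite type over a noetherian base $S$, flat over an open $U\subset S$, has flat strict transform after a suitable blow-up of $S$ centred outside $U$.

\subsection{Motives}\label{motives}

Let $\D$ be the category of geometric motives over $k$ with rational coefficients, described by means of $h$-sheaves \cite{Vo}, \cite[16.1]{CD2}. Put $\tw n=(n)[2n]$. As a thick subcategory, $\D$ is generated by the $M(P)\tw n$ with $P$ smooth and projective. If $P$ has pure dimension $e$, the dual of $M(P)$ is $M(P)\tw{-e}$.

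For $V$ open in a variety $T$, let $M(T,V)$ be the cone of $M(V)\to M(T)$. It is functorial in the pair, ignores nilpotents and satisfies Zariski excision. If $f:T'\to T$ is finite locally free of degree $m>0$, the transfer divided by $m$ is a section of $M(T',f^{-1}V)\to M(T,V)$.

Write $\KK_i(T,V)$ for the non-connective $K$-theory of perfect complexes on $T$ acyclic on $V$. In characteristic $p$ it agrees rationally with homotopy $K$-theory \cite[9.6]{TT}. By \cite{Ci}, \cite[14.1]{CD2} and duality, the Chern character gives isomorphisms, natural in $(T,V)$,
\begin{equation}\label{K}
\KK_i(T\times P,V\times P)_\Q\simeq\bigoplus_{n}\Hom\bigl(M(T,V),M(P)\tw n[-i]\bigr)
\end{equation}
for all $i\in\mathbb Z$ and all smooth projective $P$.

Let $\D_{\le i}$ (resp.\ $\D_{\ge i}$) be the closure, under extensions and direct summands, of the objects $M(P)\tw n[r]$ with $r\le i$ (resp.\ $r\ge i$). These classes form Bondarko's weight structure \cite[4.3.2, 5.2.2]{Bo}. Thus $\Hom(\D_{\le i-1},\D_{\ge i})=0$, and every object $A$ has a \emph{weight decomposition at $i$}, namely a distinguished triangle
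$$A'\to A\to A''\to,\qquad A'\in\D_{\le i-1},\quad A''\in\D_{\ge i}.$$
If $Y\to T$ is surjective, with $Y$ smooth projective and $T$ proper, the cone of $M(Y)\to M(T)$ lies in $\D_{\ge1}$ \cite[\S4.1]{BoS}. In particular $M(T)\in\D_{\ge0}$.

For $d\ge1$, let $\T^d$ be the thick subcategory generated by the $M(P)\tw1$, with $P$ smooth projective of pure dimension $d-1$. The same results of \cite{Bo} give it a weight structure with $\T^d_{\le i}\subset\D_{\le i}$ and $\T^d_{\ge i}\subset\D_{\ge i}$. Its heart $\T^d_{\le0}\cap\T^d_{\ge0}$ consists of the direct summands of these $M(P)\tw1$.

\begin{lemme}\label{snc}
Let $\ov Y$ be smooth projective of dimension $\le d$, and $Y$ the complement of a strict normal crossings divisor. Then $M(\ov Y,Y)\in\T^d$.
\end{lemme}

\dem The Gysin triangles build $M(\ov Y,Y)$ from shifts of the $M(S)\tw r$, where $S$ is a connected closed stratum of codimension $r\ge1$. Put $e=d-1-\dim S$. Since $e\ge r-1$, the motive $M(S)\tw r$ is a summand of $M(S\times\mathbb P^e)\tw1$.
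\findem

\subsection{The rigid realization}

We use three known facts.

\begin{itemize}
\item[(R1)] Rigid cohomology extends to a contravariant cohomological tensor functor $H^*$ from $\D$ to finite-dimensional graded $K$-vector spaces \cite[3.2]{CD1}. By proper descent \cite{Ts}, $H^*(M(X))=H^*(X)$ for every variety $X$; see also \cite{DM}.
\item[(R2)] If $k$ is finite, Frobenius acts on this functor, and $H^n(M(P)\tw r)$ is pure of weight $n$ for $P$ smooth projective \cite{KM}.
\item[(R3)] Let $S$ be smooth, affine and connected over $\mathbb F_p$, and let $A$ be a dualizable motive over $S$. Then $\dim H^n(A_s)$ is the same for all points $s$ of $S$ with values in a perfect field.
\end{itemize}

For (R3), take a smooth formal lift $\mathfrak S$ of $S$. The motive $A$ gives a motive over the generic fibre of $\mathfrak S$ \cite[3.1]{AGV}. Its relative de Rham realization is a perfect complex with locally free cohomology and commutes with pull-back \cite[4.39, 4.46]{LBV}. The point $s$ lifts to a Witt vector point of $\mathfrak S$, and the fibre there is $H^*(A_s)$ \cite{Ve}. Compare \cite{EV}.

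We trivialize the Tate twist so that $\OO_{\mathbb P^1}(1)$ has the same first class as in \cite{Pe}. Then (\ref{K}) and (R1) give maps $\ch_n:\KK_0(X)_\Q\to H^{2n}(X)$.

\begin{lemme}
On vector bundles, $\ch_n$ is the Chern character formed from Petrequin's classes.
\end{lemme}

\dem We use Totaro's approximation of classifying spaces \cite{To}. Let $E$ have rank $r$, and let $X_N\to X$ parametrize the surjections $\OO^N\to E$. This is a Zariski locally trivial fibration. Its fibre is the complement of a subset of codimension $N-r+1$ in an affine space. By K\"unneth and Mayer--Vietoris, $H^{2n}(X)\simeq H^{2n}(X_N)$ for large $N$. On $X_N$ the bundle comes from a Grassmannian, so by functoriality we may take $X$ smooth and projective. The splitting principle then reduces us to $\OO(1)$ on a projective space, and hence to $\mathbb P^1$.
\findem

The next lemma expresses the strictness of the weight filtration. We prove it by specialization, as Nakkajima does for morphisms of varieties \cite{Na}.

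\begin{lemme}\label{strict}
Let $u:B\to A$ be a morphism in $\D$. Let $B'\xrightarrow{b}B\to B''$ and $A'\to A\xrightarrow{a}A''$ be weight decompositions at the same integer $i$. Then, in $H^n(B)$,
$$\im u^*\cap\ker b^*=\im (au)^*.$$
\end{lemme}

\dem Suppose first that $k$ is finite. By (R2), $H^n$ has weights $\le n-i$ on $\D_{\ge i}$ and weights $>n-i$ on $\D_{\le i-1}$. Hence $\im a^*$ and $\ker b^*$ are the parts of weights $\le n-i$ of $H^n(A)$ and $H^n(B)$. The claim follows because $u^*$ respects the decomposition by weights.

In general $aub=0$, which gives one inclusion. Equality amounts to
$$\rk u^*=\rk(ub)^*+\rk(au)^*.$$
By the long exact sequence, the ranks of a morphism in all degrees are determined by the Betti numbers of its source, target and cone. Now $k$ is the filtered union of its smooth $\mathbb F_p$-subalgebras. The hypotheses are witnessed by finitely many smooth projective varieties, triangles and retractions. By continuity \cite[4.3.4, 14.3.1]{CD2} these spread out over one such subalgebra, and all the objects involved are dualizable there. The fibres at a closed point satisfy the hypotheses over a finite field, and by (R3) the ranks are unchanged.
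\findem

\rqe For $\ell\ne p$, the cohomology $H^*(X_{\bar k},\Q_\ell)$ also satisfies (R1)--(R3); see \cite{CD3} for the realization. Everything that we deduce from these properties holds for it too.

\section{Motives supported at infinity}

\subsection{Extension of perfect complexes}

The following lemma is a variant of \cite{KS} and \cite[Prop.~7]{Ke}. The method is theirs; a truncation lets us do without ample sheaves.

\begin{lemme}\label{negative}
For every variety $X$ and every $B\in\D_{\ge1}$,
$$\varinjlim_{\ov X}\Hom(M(\ov X,X),B)=0.$$
\end{lemme}

\dem The objects $B$ with this property are stable under extensions and summands. By (\ref{K}) it suffices to prove that $\varinjlim\KK_{-i}(\ov X\times P,X\times P)=0$ for all $i\ge1$ and all smooth varieties $P$. By the fundamental theorem with supports \cite[6.6]{TT}, the group $\KK_{-i}$ for $P$ is the quotient of $\KK_{-i+1}$ for $P\times\mathbb G_m$ by the classes coming from the two copies of $P\times\mathbb A^1$. So we may assume $i=1$.

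Let $\mathcal P$ be a perfect complex on $\ov X\times P\times\mathbb G_m$ which is acyclic over $X$. We must extend it, after an admissible blow-up, to a perfect complex on $S=\ov X\times P\times\mathbb A^1$ which is acyclic over $X$.

Extend $\mathcal P$ by zero over $X\times P\times\mathbb A^1$, and then to an object $\mathcal Q$ of $D^b_{coh}(S)$. Choose $a$ such that $\mathcal P$ has Tor-amplitude in degrees $>a$. On each member of a finite affine cover of $S$, represent $\mathcal Q$ by a bounded above complex $E^\bullet$ of finite free modules, and put $N=\operatorname{coker}(E^{a-1}\to E^a)$. Over $X$ the complex is acyclic, so there $N$ is locally free and injects into $E^{a+1}$.

Choose an admissible blow-up $\ov X'\to\ov X$ which flattens all these sheaves $N$. Let $q:S'\to S$ be its base change and $N'$ the strict transform of $N$. Both $N'$ and $q^*E^{a+1}$ are flat over $\ov X'$, so neither has a nonzero section supported over the boundary. Hence $q^*N\to q^*E^{a+1}$ induces an injection of $N'$. The complex $\tau_{\ge a+1}Lq^*\mathcal Q$ is therefore represented locally by
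$$N'\to q^*E^{a+1}\to q^*E^{a+2}\to\cdots.$$
Since $S'$ is smooth over $\ov X'$ and $N'$ is flat over $\ov X'$, the sheaf $N'$ has finite Tor-dimension on $S'$. Thus $\tau_{\ge a+1}Lq^*\mathcal Q$ is perfect. It is acyclic over $X$, and by the choice of $a$ it extends the pull-back of $\mathcal P$.
\findem

\subsection{Neighbourhoods of a closed subvariety}

Let $W\subset X$ be a closed subscheme. In any compactification we denote its schematic closure by $\ov W$; this is a compactification of $W$. A \emph{$W$-pair} $(\ov X,O)$ is a compactification with an open subset $O$ containing $X\cup\ov W$. The $W$-pairs form a cofiltered system.

\begin{lemme}\label{tube}
Every $W$-pair $(\ov X,O)$ is dominated by a $W$-pair $(\ov X',O')$ such that $M(O',X)\to M(O,X)$ factors through $M(\ov W,W)\to M(O,X)$.
\end{lemme}

\dem Let $I$ be the ideal of $\ov W$, and $I_\infty$ the ideal of a Cartier divisor whose support is the boundary. Blow up $I+I_\infty^N$. Let $O_N$ be the open set lying over $O$ on which $I_\infty^N$ generates the blown-up ideal. Locally $O=\Spec R$, $I_\infty=(t)$ and
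$$O_N=\Spec R[I/t^N],\qquad R[I/t^N]\subset R[1/t].$$
As $t$ is not a zero divisor in $R/I$, there is a surjection $R[I/t^N]\to R/I$. It embeds the proper scheme $\ov W$ in $O_N$, so we have obtained a $W$-pair.

The $O_N$ form a tower with affine transition maps. Its limit is locally the spectrum of $R_\infty=R+I[1/t]$. The ideal $I[1/t]$ is common to $R_\infty$ and $R[1/t]$, with quotients $R/I$ and $(R/I)[1/t]$. Homotopy $K$-theory satisfies excision for ideals and Zariski descent, and commutes with filtered colimits \cite{We}. Hence, for every smooth projective $P$,
$$\varinjlim_N\KK_i(O_N\times P,X\times P)_\Q\simeq\KK_i(\ov W\times P,W\times P)_\Q.$$
By (\ref{K}) and the five lemma, for all $B\in\D$,
$$\varinjlim_N\Hom(M(O_N,X),B)\simeq\Hom(M(\ov W,W),B).$$
Surjectivity for $B=M(\ov W,W)$ gives a retraction $M(O_N,X)\to M(\ov W,W)$. Its composite with the map to $M(O,X)$ agrees with the natural projection on $M(\ov W,W)$. By injectivity for $B=M(O,X)$, the two maps agree after increasing $N$.
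\findem

\subsection{The factorization theorem}

\begin{prop}\label{devissage}
Let $F$ be a contravariant cohomological functor on $\D$ which vanishes on $\T^d$. Put $F^i(T,V)=F(M(T,V)[-i])$. For every variety $X$ of dimension $\le d$,
$$\Theta^i(X):=\varinjlim_{\ov X}F^i(\ov X,X)=0\qquad\text{for all } i.$$
\end{prop}

\dem For $W$ closed in $X$, put $\Theta^i(X;W)=\varinjlim F^i(\ov X,O)$, the colimit being taken over $W$-pairs.

\medskip
\emph{Step 1. If $\Theta^*(W)=0$, then $\Theta^*(X;W)\to\Theta^*(X)$ is bijective.}

By the exact sequence of $X\subset O\subset\ov X$, we must show that $\varinjlim F^*(O,X)=0$. Take a class in $F^i(O,X)$. Its restriction to $(\ov W,W)$ is killed by an admissible blow-up of $\ov W$. After blowing up $\ov X$ in the same centre, we may suppose that this restriction is zero. Lemma \ref{tube} then kills the class.

\medskip
\emph{Step 2. Let $f:Y\to X$ be proper, and finite locally free of degree $m>0$ over $X-W$. Put $V=f^{-1}W$. Then $\Theta^*(X;W)\to\Theta^*(Y;V)$ is injective.}

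Let $b\in F^i(\ov X,O)$ have image zero. There is then a $V$-pair and an extension $g:(\ov Y,O_Y)\to(\ov X,O)$ of $f$ with $g^*b=0$. Since $f$ is proper, $g^{-1}X=Y$. The closed set $C=\ov Y-O_Y$ misses $Y\cup\ov V$.

We first separate $g(C)$ from $\ov W$. Take $I$ and $I_\infty$ as in Lemma \ref{tube}. On $\ov Y-\ov V$, the zero set of $I\OO_{\ov Y}$ lies in the boundary. So $I_\infty^N\OO_{\ov Y}\subset I\OO_{\ov Y}$ on this open set for some $N$. Blow up $J=I+I_\infty^N$ on $\ov X$ and $J\OO_{\ov Y}$ on $\ov Y$, and replace $O$, $O_Y$ and $C$ by their inverse images. On the new $\ov X$ we can write $I\OO=I'\cdot J\OO$ for an ideal $I'$. The zero set of $I'$ contains $W$, and hence its new closure. Along $C$ the ideal $I\OO_{\ov Y}$ equals the invertible ideal $J\OO_{\ov Y}$, so this zero set misses $g(C)$. We may therefore remove $g(C)$ from $O$ and still have a $W$-pair. The image of $b$ in $F^i(\ov Y,g^{-1}O)$ is now zero.

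Put $S=\ov X-\ov W$. Flattening gives a blow-up $S'\to S$, centred in the boundary, such that the strict transform $T$ of $g^{-1}S$ is flat over $S'$. It is also proper, and finite of degree $m$ over a dense open set. So it is finite locally free of degree $m$. Blowing up the schematic closure of the centre extends $S'$ to a compactification $\ov X'$. Let $O'$ be the inverse image of $O$, so that $\ov X'=S'\cup O'$. By excision and transfer,
$$F^i(\ov X',O')=F^i(S',S'\cap O')\hookrightarrow F^i(T,T\times_{\ov X'}O').$$
The image of $b$ on the right is zero, because $T$ maps to $\ov Y$. This proves Step 2.

\medskip
\emph{Step 3. Induction on $\dim X$.}

The empty variety starts the induction. Admissible blow-ups of $\ov X_{red}$ are reductions of admissible blow-ups of $\ov X$, so we may assume that $X$ is reduced. Let $a\in F^i(\ov X,X)$. Apply de Jong's theorem \cite[4.1]{dJ} to each component of $\ov X$. We get $\ov Y\to\ov X$ with $\ov Y$ smooth projective, such that the inverse image $Y$ of $X$ is the complement of a strict normal crossings divisor. By Lemma \ref{snc}, the image of $a$ in $\Theta^i(Y)$ is zero.

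By repeating components of $\ov Y$ we can make the generic degree the same over all components of $X$. Then $Y\to X$ satisfies the hypothesis of Step 2 for some nowhere dense $W$. Both $W$ and $V$ have dimension less than $\dim X$, so $\Theta^*(W)=\Theta^*(V)=0$. By Steps 1 and 2 the map $\Theta^i(X)\to\Theta^i(Y)$ is injective. Hence $a$ is zero in $\Theta^i(X)$.
\findem

\begin{theo}\label{factor}
Let $\ov X$ be a compactification of a variety $X$ of dimension $\le d$. There is a morphism of compactifications $\ov X'\to\ov X$ such that $M(\ov X',X)\to M(\ov X,X)$ factors through an object of $\T^d_{\le0}$.
\end{theo}

\dem Apply Proposition \ref{devissage} to $F=\Hom_{\D/\T^d}(-,M(\ov X,X))$. For some $\ov X_1$, the map $M(\ov X_1,X)\to M(\ov X,X)$ is zero in the Verdier quotient. It therefore factors through an object $B$ of $\T^d$. Take a triangle $A\to B\to B''$ with $A\in\T^d_{\le0}$ and $B''\in\T^d_{\ge1}$. By Lemma \ref{negative}, the composite $M(\ov X',X)\to B\to B''$ is zero for some $\ov X'$ dominating $\ov X_1$. Then $M(\ov X',X)\to B$ lifts to $A$.
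\findem

\section{Case of classes of arbitrary degree}

\subsection{The Gysin sequence}

Let $P$ be smooth projective of pure dimension $d-1$, and let $\mathcal C$ be a perfect complex on $T\times P$. Define
$$G_{\mathcal C}:H^{n-2}(P)\to H^n(T),\qquad \alpha\mapsto pr_{1*}\bigl(\ch_d(\mathcal C)\cup pr_2^*\alpha\bigr),$$
where $pr_{1*}$ is given by the K\"unneth formula and the trace of $P$. If $T$ is smooth, $P$ is a divisor in $T$ and $\mathcal C$ is the structure sheaf of the graph, this is the usual Gysin map.

\begin{theo}\label{main}
Let $X$ be a variety of dimension $d\ge1$ over a perfect field $k$, and let $j:X\hookrightarrow\ov X$ be a compactification. There exist a morphism of compactifications $\pi:\ov X'\to\ov X$, a smooth projective variety $P$ of pure dimension $d-1$, and a perfect complex $\mathcal C$ on $\ov X'\times P$, acyclic on $X\times P$, with the following properties.
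\begin{itemize}
\item[(a)] For every $n$ and every $x\in H^n(\ov X)$,
$$j^*x=0\iff\pi^*x\in G_{\mathcal C}\bigl(H^{n-2}(P)\bigr).$$
\item[(b)] The restriction $\KK_0(\ov X')_\Q\to\KK_0(X)_\Q$ is surjective.
\item[(c)] The image of $H^n(\ov X')\to H^n(X)$ contains $f^*H^n(T)$ for every morphism $f$ from $X$ to a proper variety $T$. If $k$ is finite, this image is exactly the part of $H^n(X)$ of weights $\le n$.
\end{itemize}
The same $\ov X'$, $P$ and $\mathcal C$ have these properties in $\ell$-adic cohomology for every $\ell\ne p$.
\end{theo}

\dem Theorem \ref{factor} provides $\ov X'$ and a factorization
$$M(\ov X',X)\to A\to M(\ov X,X),\qquad A\in\T^d_{\le0}.$$
Take a weight decomposition $A'\to A\xrightarrow{a}Q$ at $0$ in $\T^d$. As $Q$ is an extension of $A'[1]$ by $A$, it lies in the heart. So it is a direct summand of some $M(P)\tw1$, with $P$ as in the statement. Consider
$$\gamma:M(\ov X',X)\to A\to Q\to M(P)\tw1.$$
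By duality, $\gamma$ is a morphism $M(\ov X'\times P,X\times P)\to\Q\tw d$. After multiplying $\gamma$ by a positive integer, (\ref{K}) shows that it is the $d$-th Chern character of a perfect complex $\mathcal C$ acyclic on $X\times P$. Then $G_{\mathcal C}$ is the realization of the composite
\begin{equation}\label{w}
w:M(\ov X')\to M(\ov X',X)\xrightarrow{\gamma}M(P)\tw1.
\end{equation}
None of these choices involves a cohomology theory.

(a) The morphism $w$ vanishes on $M(X)$, which gives the implication from right to left. Suppose $j^*x=0$. Then $x$ comes from $H^n(M(\ov X,X))$. Hence $\pi^*x\in\im u^*$, where $u$ is the composite $M(\ov X')\to A$. Since $M(\ov X')\in\D_{\ge0}$, Lemma \ref{strict} applies with $i=0$ and $B'=0$. It gives $\im u^*=\im(au)^*=\im w^*$.

(b) The connecting map $M(\ov X',X)[-1]\to M(X)$ factors through $A[-1]\in\D_{\le-1}$. Therefore every morphism from $M(X)$ to an object of $\D_{\ge0}$ extends to $M(\ov X')$. Apply this to the objects $\Q\tw n$ and use (\ref{K}).

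(c) For the first assertion, apply the same extension property to $M(T)$. If $k$ is finite, apply it to the map $M(X)\to M''$ in a weight decomposition at $0$. The image of $H^n(M'')$ is the part of weights $\le n$, so this part extends to $\ov X'$. Conversely, $H^n(\ov X')$ has weights $\le n$.
\findem

\rqe The modification $\pi$ cannot be omitted. For (a), let $\ov X$ be a split nodal cubic and $X$ its smooth locus. Then $H^1(\ov X)\ne0$ dies on $X$, whereas $H^{-1}(P)=0$. For (b), let $\ov X$ be the projective cone over a smooth plane cubic, over an uncountable algebraically closed field, and let $X$ be the complement of a plane section through the vertex. Then $\Pic\ov X$ has rank one and $\Pic X$ has infinite rank.

\rqe Rational coefficients are needed in (b). Let $k$ be finite and $X=\Spec k[s^2,s^3,t]$. Then $\Pic X\simeq k[t]$ is not finitely generated, but the Picard group of every compactification is.

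\section{Vanishing of Chern classes}

\subsection{The first class}

In degree two the source of $G_{\mathcal C}$ is $H^0(P)$, which is spanned by algebraic classes. This gives the exact converse of Petrequin's theorem.

\begin{theo}\label{first}
Let $X$ be a variety over any field $k$ of characteristic $p$, and let $\ell\ne p$ be a prime. For an invertible sheaf $L$ on $X$, the following are equivalent:
\begin{itemize}
\item[(i)] $c_1(L)=0$ in $H^2_{rig}(X/K)$;
\item[(ii)] $c_1(L)=0$ in $H^2(X_{\bar k},\Q_\ell(1))$;
\item[(iii)] a positive power of $L$ is algebraically equivalent to zero on $X_{\bar k}$;
\item[(iv)] a positive power of $L$ extends to a numerically trivial invertible sheaf on some compactification of $X$.
\end{itemize}
The quotient $N(X)$ of $\Pic X$ by these sheaves is free of finite rank, and
$$c_1:N(X)\otimes_{\mathbb Z}K\to H^2_{rig}(X/K)$$
is injective.
\end{theo}

\dem Let $\Pic^\tau X$ be the subgroup defined by (iv). The quotient $N(X)$ by this subgroup is torsion-free. Assume first that $k$ is algebraically closed.

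\medskip
\emph{The equivalences.} On a proper scheme, a numerically trivial invertible sheaf has a power algebraically equivalent to zero \cite[XIII, 4.6]{SGA6}. So (iv) implies (iii). By K\"unneth, all points of a connected variety $T$ induce the same map $H^2(X\times T)\to H^2(X)$. So (iii) implies (i) and (ii).

Let $\lambda\in\Pic(X)\otimes K$ satisfy $c_1(\lambda)=0$. By \cite{Pe} it extends to some $\ov\lambda\in\Pic(\ov X)\otimes K$. Apply Theorem \ref{main} to $\ov X$. If $P_\nu$ are the components of $P$, then
$$\pi^*c_1(\ov\lambda)=\sum a_\nu G_{\mathcal C}(1_{P_\nu}),\qquad a_\nu\in K.$$
Compose (\ref{w}) with the projection $M(P)\tw1\to M(P_\nu)\tw1\to\Q\tw1$. By (\ref{K}) this gives a class $\kappa_\nu\in\KK_0(\ov X')_\Q$ which vanishes on $X$ and satisfies $\ch_1(\kappa_\nu)=G_{\mathcal C}(1_{P_\nu})$. In additive notation, put
$$\mu=\pi^*\ov\lambda-\sum a_\nu\det\kappa_\nu\in\Pic(\ov X')\otimes K.$$
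It restricts to $\lambda$ on $X$. On a smooth projective curve we have $\ch_1=c_1\circ\det$, so $\mu$ has degree zero on every such curve mapping to $\ov X'$. These degrees are linear forms defined over $\Q$. Hence $\mu$ is a $K$-linear combination of numerically trivial sheaves, and $\lambda\in\Pic^\tau(X)\otimes K$. This proves the injectivity statement, and with it that (i) implies (iv). The same argument over $\Q_\ell$ shows that (ii) implies (iv).

\medskip
\emph{Finite generation.} We use simplicial invertible sheaves, as in the theory of Picard $1$-motives \cite{BS}; see \cite{BK} for related N\'eron--Severi groups with $p$ inverted. By \cite{dJ} there is a proper hypercovering $X_\bullet\to X$, open in a simplicial smooth projective variety $\ov X_\bullet$, such that each $\ov X_r-X_r$ is a divisor. Let $B_r$ be the group of divisors supported on it. Put $\delta=d_0^*-d_1^*:B_0\to B_1$. The group
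$$\Lambda=\bigl(NS(\ov X_0)\oplus B_1\bigr)\big/\{([E],\delta E):E\in B_0\}$$
is finitely generated.

Given $L$, extend its pull-back on $X_0$ to an invertible sheaf $L_0$ on $\ov X_0$. The sheaf $d_0^*L_0\otimes d_1^*L_0^{-1}$ has a canonical trivialization on $X_1$, with divisor $E_1\in B_1$. Sending $L$ to $([L_0],E_1)$ defines a homomorphism $\Pic X\to\Lambda$. It suffices to show that its kernel satisfies (ii), for then $N(X)$ is a subquotient of $\Lambda$.

If $L$ is in the kernel, we can choose $L_0$ algebraically trivial with $E_1=0$. The isomorphism $d_0^*L_0\simeq d_1^*L_0$ then extends to $\ov X_1$, and satisfies the cocycle condition by density. We obtain an invertible sheaf on $\ov X_\bullet$. Its class $c\in H^2(\ov X_\bullet,\Q_\ell(1))$ restricts to the class of $L$ in $H^2(X_\bullet,\Q_\ell(1))=H^2(X,\Q_\ell(1))$.

The class $c$ vanishes on $\ov X_0$. The kernel of restriction to $\ov X_0$ is an extension of subquotients of $H^1(\ov X_1,\Q_\ell(1))$ and $H^0(\ov X_2,\Q_\ell(1))$. The data in simplicial degrees $\le3$ descend to a finitely generated field. Its Galois group fixes $c$, and acts on these two spaces with weights $-1$ and $-2$. Hence $c=0$.

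\medskip
\emph{Arbitrary fields.} Rigid cohomology commutes with extension of the base fields, by \cite{Be} for smooth varieties and then by \cite{Ts} in general. So does $c_1$ \cite{Pe}. It is therefore enough to show that (iv) descends from $\bar k$ to $k$, since this also embeds $N(X)$ in $N(X_{\bar k})$.

Suppose $L^r$ has a numerically trivial extension on a compactification $T$ of $X_{k'}$, where $k'/k$ is finite of degree $m$. After a blow-up, $T$ maps to a compactification $\ov X$ of $X$. By flattening we may assume that $T\to\ov X$ is finite locally free of degree $m$. The norm of the extension then extends $L^{rm}$. Its degree on a curve $\Gamma\to\ov X$ is the degree of the original extension on $\Gamma\times_{\ov X}T$, which is zero.
\findem

\subsection{The other classes}

Let $k$ be algebraically closed. For $\ov X$ proper, call a class in $H^{2n}(\ov X)$ \emph{numerically trivial} if it has degree zero on every connected smooth projective $n$-fold mapping to $\ov X$. For $\xi\in\KK_0(X)_\Q$ we compare two conditions:
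\begin{itemize}
\item[$(V_n)$] $\ch_n(\xi)=0$ in $H^{2n}(X)$;
\item[$(N_n)$] $\xi$ extends to a class $\ov\xi\in\KK_0(\ov X)_\Q$, on some compactification, such that $\ch_n(\ov\xi)$ is numerically trivial.
\end{itemize}

Let $D(e,r)$ be the statement that numerically trivial $r$-dimensional cycles on smooth projective varieties of pure dimension $e$ have zero rigid class. It holds for $r=0$, $e-1$ and $e$. Its validity for all $e$ and $r$ is the standard conjecture $D$ for crystalline cohomology over $k$. For smooth complex varieties, the analogous problem of supporting a cycle class at infinity is the subject of a conjecture of Voisin \cite{Voi}.

\begin{theo}\label{other}
Let $X$ be a variety of dimension $d$, and let $1\le n\le d$.
\begin{itemize}
\item[(a)] If $D(d-1,n-1)$ holds, then $(V_n)$ implies $(N_n)$. This implication is therefore unconditional for $n=1$, $d-1$, $d$, and for all $n$ if $d\le3$.
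\item[(b)] If $D(e,e-n)$ holds for $n\le e\le d$, then $(N_n)$ implies $(V_n)$. This implication is unconditional for $n=1$ and $n=d$.
\item[(c)] The conditions $(V_n)$ and $(N_n)$ are equivalent for all $X$, $\xi$ and $n$ if and only if conjecture $D$ holds.
\end{itemize}
\end{theo}

\dem We start with an observation. Let $g:Y\to\ov X$ be surjective with $Y$ smooth projective, and let $z:M(\ov X)\to\Q\tw n$. The class of $z$ is numerically trivial if and only if the cycle $g^*z\in CH^n(Y)_\Q$ is. Indeed, subvarieties of $Y$ have smooth projective alterations, and any map from an $n$-fold to $\ov X$ lifts to $Y$ after an alteration.

(a) Extend $\xi$ to a compactification $\ov X$ by Theorem \ref{main}(b), and apply that theorem again to $\ov X$. Let $z:M(\ov X')\to\Q\tw n$ be the $n$-th component, under (\ref{K}), of the extension pulled back to $\ov X'$. By $(V_n)$ its class is $w^*\alpha$ for some $\alpha\in H^{2n-2}(P)$, with $w$ as in (\ref{w}).

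Choose $g:Y\to\ov X'$ as above, and put $h=w\circ M(g)$. This is a correspondence between smooth projective varieties, and it induces $h_*:CH_n(Y)_\Q\to CH_{n-1}(P)_\Q$. For every $n$-cycle $c$ on $Y$,
$$\deg(g^*z\cdot c)=\langle\alpha,[h_*c]\rangle.$$
By $D(d-1,n-1)$ this rational number is zero whenever $h_*c$ is numerically trivial. The intersection pairing on $P$ is perfect modulo numerical equivalence. So there is $\eta\in CH^{n-1}(P)_\Q$ such that $\deg(g^*z\cdot c)=\deg(\eta\cdot h_*c)$ for all $c$.

Replace the component $z$ by $z-\eta\tw1\circ w$. The restriction to $X$ is unchanged, and the pull-back to $Y$ is now numerically trivial. This proves $(N_n)$.

(b) Let $z$ be the $n$-th component of $\ov\xi$, and choose $g:Y\to\ov X$ with $\dim Y\le d$. The cycle $g^*z$ is numerically trivial, so its class is zero by hypothesis. The map $M(Y)\to M(\ov X)$ is the first arrow of a weight decomposition at $1$ (\S\ref{motives}). Apply Lemma \ref{strict} with $u=z$, $A'=A=\Q\tw n$ and $A''=0$. It gives $\im z^*\cap\ker g^*=0$. Hence $\ch_n(\ov\xi)=0$, and $(V_n)$ follows.

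(c) Conjecture $D$ gives the equivalence by (a) and (b). Conversely, a smooth projective variety is its own only compactification, and every rational cycle of codimension $n$ on it is the $n$-th Chern character of some $\xi$. For such varieties, the implication from $(N_n)$ to $(V_n)$ is conjecture $D$.
\findem

\end{document}
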